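\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\noindent}
\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oa}{\otimes_\alpha}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\omax}{\otimes_{\max}}

\begin{document}

\title{Separated Families of Unitaries and\\ the Number of $C^*$-Tensor Products}
\author{Claude}
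\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic tensor product of $B(\ell_2)$ with itself carries exactly $2^{\cc}$
$C^*$-norms, where $\cc=2^{\aleph_0}$. So does the tensor product of any two non-nuclear
von Neumann algebras with separable preduals. This closes the gap left by Ozawa and Pisier,
whose lower bound was $\cc$. The norms come from injective tensor product functors, and are
built from a separated family of tuples of unitary matrices, of the kind that appears in
Pisier's work on quantum expanders. We also prove that, among the $2^\cc$ tensor product
functors on separable $C^*$-algebras, exactly two are associative: the minimal one and the
maximal one. An appendix contains a dilation estimate needed for the first result.
\end{abstract}

\n A $C^*$-norm on the algebraic tensor product $A\odot B$ of two $C^*$-algebras is a
submultiplicative norm such that $\|t^*t\|=\|t\|^2$. There is always a smallest one
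$\|\cdot\|_{\min}$ and a largest one $\|\cdot\|_{\max}$, and they coincide when $A$ or $B$
is nuclear. Our subject is how much lies between them. The books \cite{BO,Pbook} contain
all the background that we use.

Junge and Pisier \cite{JP} proved that the two norms differ on $B(\ell_2)\odot B(\ell_2)$.
Twenty years later, Ozawa and Pisier \cite{OP} found $\cc$ different $C^*$-norms on this
algebra, and more generally on $M\odot N$ whenever $M,N$ are von Neumann algebras for which
the norm is not unique. They also obtained $\cc$ injective tensor product functors in the
sense of Kirchberg \cite{Ki}. (See Wiersma \cite{Wi} for group $C^*$-algebras.) For
algebras acting on $\ell_2$ the obvious upper bound is $2^\cc$. It is shown in \cite{OP}
that this bound is attained when one algebra is non-nuclear and the other is
$$\BB=\prod\nolimits_{N\ge1}M_N .$$
For $B(\ell_2)\odot B(\ell_2)$, and for the number of functors, their results leave the
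answer between $\cc$ and $2^\cc$. We know of no later improvement.

In \S 2 we show that the answer is always $2^\cc$. To each set $\Sigma\subset\RR$ we attach
an injective tensor product functor $\alpha_\Sigma$, in such a way that
$$\alpha_\Sigma\le\alpha_{\Sigma'}\ \text{ on } M\odot N
\quad\Longleftrightarrow\quad \Sigma\subset\Sigma'$$
for every pair $M,N$ of non-nuclear von Neumann algebras. Thus two von Neumann algebras
with separable preduals admit either one $C^*$-tensor product or $2^\cc$ of them.

The tool is separation. In \cite{Pq}, two $n$-tuples of unitary matrices are called
$\delta$-separated when
\begin{equation}\label{sep0}
\Big\|\sum\nolimits_1^n u_j\otimes\bar v_j\Big\|\le n(1-\delta).
\end{equation}
Pisier constructs there very large separated families of quantum expanders. He then
observes that no completely contractive map can almost norm two members of such a family,
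so that many maps are needed to norm them all. Our argument is loosely analogous, with $C^*$-norms
in the role of the maps. We do not need his cardinality estimate, since our family is
infinite and its members have different sizes, as in \cite{JP}. What we need instead is a
form of \eqref{sep0} in which $v_j$ may be replaced by a polynomial in the whole tuple $v$.
We extract it from the strong convergence theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}.

In \S 1 we deduce that each free ultrafilter on the family gives a $C^*$-seminorm on
$B(\ell_2)\odot B(\ell_2)$ which norms exactly the subfamilies belonging to the
ultrafilter. Using a limit along the family to produce a non-minimal norm is an idea of
\cite{JP} (see also \cite[Ch.~18]{Pbook} and \cite{OP}). The difficulty is to recover the
ultrafilter from the norm. The algebra $\BB$ has central projections that keep track of the
blocks, but in a factor the blocks can be moved and mixed. Our contribution is an upper
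bound that survives arbitrary completely positive contractions in both variables.

In \S 3 we ask which functors satisfy $(A\oa B)\oa C=A\oa(B\oa C)$. The minimal and the
maximal tensor products do. We prove that on separable $C^*$-algebras
$$\text{\emph{there is no other associative tensor product functor.}}$$
Only functoriality for $*$-homomorphisms is assumed; in particular we do not assume
symmetry, injectivity or continuity. We have not seen this statement in the literature.
The proof starts from the feature that drives \S 1, a tensor which is small on every finite
block and large at infinity. Every non-minimal functor produces such a tensor.
Associativity and the resulting gap in the norms force the functor to pass to quotients,
and Fell's absorption principle then forces it to be maximal.

\medskip
\n{\bf Note:} The two results have independent proofs. Neither uses any axiom beyond ZFC.

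\section{Separated Families}

We write c.c.p.\ for ``contractive and completely positive'' and u.c.p.\ for ``unital and
completely positive''. The norm of a tensor is the minimal one unless another is specified.

Fix an integer $n\ge3$ and a number $\kappa$ with
$$2\sqrt{n-1}<\kappa<n .$$
Let $\F$ be the free group on $g_1,\dots,g_n$, let $\lambda$ be its left regular
representation, and let $L(\F)=\lambda(\F)''$. If $\pi$ is a unitary representation of $\F$
and $f\in M_r\otimes\CC[\F]$, we write $\pi(f)$ for $(\id\otimes\pi)(f)$. We rely on three
known facts.

\smallskip
\n(a) (\cite{HT,CM}) There are representations $\pi_m:\F\to U(N_m)$, with
$N_1<N_2<\cdots$, such that $N_m^{-1}{\rm tr}\,\pi_m(g)\to0$ for every $g\ne1$ and
\begin{equation}\label{strong}
\forall r\ge1\quad\forall f\in M_r\otimes\CC[\F]\qquad \|\pi_m(f)\|\to\|\lambda(f)\|.
\end{equation}
(The case $r=1$ implies the others, because an injective $*$-homomorphism into a norm
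ultraproduct is completely isometric.) Since $\bar\lambda=\lambda$, the sequence
$\pi_m\oplus\bar\pi_m$ has the same properties. So we may and do assume that all the
matrices $\pi_m(g)$ are \emph{real}. This removes the bar from \eqref{sep0}.

\smallskip
\n(b) For any matrices $x_1,\dots,x_n$ of the same size,
\begin{equation}\label{AO}
\Big\|\sum\lambda(g_j)\otimes x_j\Big\|\le2\sqrt{n-1}\,\max\nolimits_j\|x_j\|.
\end{equation}
Indeed $\|\sum\lambda(g_j)\|=2\sqrt{n-1}$ by \cite{AO}. Fell's absorption principle gives
\eqref{AO} for unitary $x_j$, and convexity gives the general case.

\smallskip
\n(c) (\cite{DCH}) There is a sequence of complete contractions $T_i:L(\F)\to L(\F)$, with
ranges in $\lambda(\CC[\F])$, such that $T_i(y)\to y$ weak* for every $y\in L(\F)$.

\smallskip
Put $H=\bigoplus_m\ell_2^{N_m}$. For $s\subset\NN$ let
$$u_j(s)=\bigoplus\nolimits_m 1_s(m)\,\pi_m(g_j)\in B(H)\qquad(1\le j\le n).$$
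Let $O\subset\NN$ be the set of odd integers. This section is devoted to the following
statement.

\begin{thm}\label{goal}
After passing to a subsequence of $(\pi_m)$ and renumbering, we have
\begin{equation}\label{sep}
\Big\|\sum u_j(s)\otimes u_j(s')\Big\|\le\kappa\qquad\text{whenever } s\cap s'=\emptyset,
\end{equation}
and for each free ultrafilter $\U$ on $\NN$ there is a $C^*$-seminorm $\gamma_\U$ on
$B(H)\odot B(H)$ with the following two properties.

\n{\rm(i)} If $s\in\U$, then $\gamma_\U\big(\sum u_j(s)\otimes u_j(O)\big)=n$.

\n{\rm(ii)} If $s\notin\U$ and $s\cap s'=\emptyset$, then for all c.c.p.\ maps
$\varphi,\psi:B(H)\to B(H)$
$$\gamma_\U\Big(\sum\varphi(u_j(s))\otimes\psi(u_j(s'))\Big)\le\kappa .$$
\end{thm}

\begin{rem}
Inequality \eqref{sep} says that the tuples $(\pi_m(g_j))_j$ are pairwise
$\delta$-separated with $\delta=1-\kappa/n$. This part is well known; see
\cite[Ch.~18]{Pbook}. The point of the theorem is (ii).
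\end{rem}

The first lemma selects the subsequence.

\begin{lem}\label{sub}
There is a subsequence, still denoted by $(\pi_m)$, which satisfies \eqref{sep} and has the
following property. Let $f_1,\dots,f_n\in M_r\otimes\CC[\F]$ with $\|\lambda(f_j)\|\le1$,
and let $\vp>0$. Then for all large enough $m$ and \emph{all} $k\ne m$,
\begin{equation}\label{poly}
\Big\|\sum\pi_k(g_j)\otimes\pi_m(f_j)\Big\|\le
\max\Big\{\Big\|\sum\pi_k(g_j)\otimes\lambda(f_j)\Big\|,\ 2\sqrt{n-1}\Big\}+\vp .
\end{equation}
\end{lem}

\begin{proof}
List as $f^{1},f^{2},\dots$ all the $n$-tuples, for all $r$, whose coefficients have entries
in $\mathbb Q+\sqrt{-1}\,\mathbb Q$. Start the list with $f^1=(g_1,\dots,g_n)$. Let
$\vp_m=(\kappa-2\sqrt{n-1})/m$. Suppose that $\pi_1,\dots,\pi_{m-1}$ have been selected. By
\eqref{strong} and \eqref{AO}, we can select $\pi_m$ so far along the original sequence
that, for all $k<m$ and $i\le m$,
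\begin{align}
\Big\|\sum\nolimits_j\pi_k(g_j)\otimes\pi_m(f^i_j)\Big\|
&\le\Big\|\sum\nolimits_j\pi_k(g_j)\otimes\lambda(f^i_j)\Big\|+\vp_m,\label{s1}\\
\Big\|\sum\nolimits_j\pi_m(g_j)\otimes\pi_k(f^i_j)\Big\|
&\le2\sqrt{n-1}\,\max\nolimits_j\|\pi_k(f^i_j)\|+\vp_m.\label{s2}
\end{align}
Taking $i=1$ in \eqref{s2} gives \eqref{sep}.

Let $f=f^i$ satisfy $\|\lambda(f_j)\|\le1$, and let $m\ge i$ be large. For $k<m$,
\eqref{poly} follows from \eqref{s1}. For $k>m$, use \eqref{s2} with $k$ and $m$
interchanged. It bounds the left side of \eqref{poly} by
$2\sqrt{n-1}\max_j\|\pi_m(f_j)\|+\vp_m$, which is at most $2\sqrt{n-1}+\vp$ for large $m$,
by \eqref{strong}. An arbitrary tuple as in the statement is a limit of such tuples $f^i$
for the norm of $\ell_1(\F;M_r)$. Both sides of \eqref{poly} are Lipschitz for that norm,
uniformly in $k$ and $m$, and the lemma follows.
\end{proof}

From now on the subsequence is fixed. For a representation $\sigma$ we write
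$\sigma_r=\id_{M_r}\otimes\sigma$.

\begin{lem}\label{ultra}
Let $\U$ be a free ultrafilter on $\NN$. There are commuting unital representations $\Pi$ of
$B(H)$ and $\sigma$ of $L(\F)$ on a Hilbert space $\cl H$, with $\sigma$ normal, and a unit
vector $\xi\in\cl H$, such that
\begin{equation}\label{fix}
\Pi(u_j(s))\,\sigma(\lambda(g_j))\,\xi=\xi\qquad(s\in\U,\ 1\le j\le n),
\end{equation}
and such that for all $x_j\in B(H)$ and $f_j\in M_r\otimes\CC[\F]$
\begin{equation}\label{dom}
\Big\|\sum(1\otimes\Pi(x_j))\,\sigma_r(\lambda(f_j))\Big\|
\le\lim_{m\to\U}\Big\|\sum x_j\otimes\pi_m(f_j)\Big\|.
\end{equation}
\end{lem}

\begin{proof}
Form the Hilbert space ultraproduct along $\U$ of the spaces $H\otimes\ell_2^{N_m}$. On it,
$\Pi(x)=(x\otimes1)_m$ and $\sigma_0(g)=(1\otimes\pi_m(g))_m$ are commuting representations
of $B(H)$ and $\F$. Let $\xi$ be the class of the vectors
$$\xi_m=N_m^{-1/2}\sum\nolimits_i e_i\otimes e_i\in
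\ell_2^{N_m}\otimes\ell_2^{N_m}\subset H\otimes\ell_2^{N_m}.$$
Restrict both representations to the closed span $\cl H$ of the vectors
$\Pi(x)\sigma_0(g)\xi$.

For $g\ne1$ we have
$\langle\sigma_0(g)\xi,\xi\rangle=\lim_\U N_m^{-1}{\rm tr}\,\pi_m(g)=0$. So $\xi$ generates
a copy of $\lambda$ under $\sigma_0$. The images of this copy under the operators $\Pi(x)$,
with $x$ unitary, are again copies of $\lambda$, and they span $\cl H$. Hence $\sigma_0$ is
contained in a multiple of $\lambda$. This means that $\sigma_0=\sigma\circ\lambda$ for a
normal representation $\sigma$ of $L(\F)$, and $\sigma$ commutes with $\Pi$.

Inequality \eqref{dom} holds by the definition of the ultraproduct. Since $\pi_m(g_j)$ is
real orthogonal, $\pi_m(g_j)\otimes\pi_m(g_j)$ fixes $\xi_m$, and this gives \eqref{fix}.
\end{proof}

To replace $L(\F)$ by a second copy of $B(H)$ we use a standard dilation. A proof is
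included in the appendix.

\begin{lem}\label{dil}
Let $A,B,M$ be unital $C^*$-algebras, let $\Pi$ and $\sigma$ be commuting unital
representations of $A$ and $M$ on $\cl H$, and let $E:B\to M$ be u.c.p. There is a
$C^*$-seminorm $\gamma$ on $A\odot B$ such that
$$\Big\|\sum\Pi(x_j)\,\sigma(E(y_j))\Big\|\le\gamma\Big(\sum x_j\otimes y_j\Big)
\le\sup\nolimits_{r,\chi}\Big\|\sum(1\otimes\Pi(x_j))\,\sigma_r(\chi(y_j))\Big\|,$$
where the supremum is over all $r\ge1$ and all c.c.p.\ maps $\chi:B\to M_r(M)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{goal}]
Fix a free ultrafilter containing $O$. By (a), the $\pi_m$ induce a trace preserving
embedding of $L(\F)$ in the corresponding tracial ultraproduct of the algebras $M_{N_m}$.
Compose the block diagonal compression $B(H)\to\prod M_{N_m}$, the quotient map onto this
ultraproduct, and the conditional expectation onto $L(\F)$. We obtain a u.c.p.\ map
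$$E:B(H)\to L(\F)\quad\text{with}\quad E(u_j(O))=\lambda(g_j).$$
Given $\U$, take $\Pi,\sigma$ from Lemma \ref{ultra}, and let $\gamma_\U$ be the seminorm
given by Lemma \ref{dil}. Then (i) follows from \eqref{fix} and the triangle inequality.

Now let $s,s',\varphi,\psi$ be as in (ii), and let $\chi:B(H)\to M_r(L(\F))$ be c.c.p. Put
$$x_j=\varphi(u_j(s)),\qquad y_j=\chi\psi(u_j(s')).$$
By Lemma \ref{dil}, it is enough to show that
\begin{equation}\label{want}
\Big\|\sum(1\otimes\Pi(x_j))\,\sigma_r(y_j)\Big\|\le\kappa .
\end{equation}

Fix $i$, and define $f_j\in M_r\otimes\CC[\F]$ by $\lambda(f_j)=(\id\otimes T_i)(y_j)$, with
$T_i$ as in (c). The tuple $(\lambda(f_j))$ is the image of $(u_j(s'))$ under a complete
contraction. Hence $\|\lambda(f_j)\|\le1$, and \eqref{sep} gives
$$\forall k\in s\qquad\Big\|\sum\pi_k(g_j)\otimes\lambda(f_j)\Big\|\le\kappa .$$
Let $\vp>0$. Since $\varphi$ is a complete contraction, Lemma \ref{sub} shows that for every
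large enough $m\notin s$
$$\Big\|\sum x_j\otimes\pi_m(f_j)\Big\|
\le\sup_{k\in s}\Big\|\sum\pi_k(g_j)\otimes\pi_m(f_j)\Big\|\le\kappa+\vp .$$
The set of these $m$ belongs to $\U$, because $\U$ is free and $s\notin\U$. By \eqref{dom},
inequality \eqref{want} therefore holds with $(\id\otimes T_i)(y_j)$ in place of $y_j$.

Finally let $i\to\infty$. As $\sigma$ is normal and the norm is weak* lower semicontinuous,
we obtain \eqref{want}.
\end{proof}

\section{Application to $C^*$-Norms}

\begin{dfn}\label{functor}
A \emph{tensor product functor} $\alpha$ assigns a $C^*$-norm $\|\cdot\|_\alpha$ on
$A\odot B$ to each pair of $C^*$-algebras, in such a way that $\theta\otimes\theta'$ is
contractive for all $*$-homomorphisms $\theta:A\to A'$ and $\theta':B\to B'$. Neither the
algebras nor the homomorphisms are required to be unital. The completion is denoted by
$A\oa B$.

The functor is \emph{injective} if $\theta\otimes\theta'$ is isometric whenever $\theta$ and
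$\theta'$ are injective. It is \emph{symmetric} if the flip $A\odot B\to B\odot A$ is always
isometric. Functors on separable $C^*$-algebras are defined in the same way.
\end{dfn}

Here is the first of our two main results.

\begin{thm}\label{many}
There is a family $(\alpha_\Sigma)_{\Sigma\subset\RR}$ of symmetric injective tensor product
functors with the following property. If each of the $C^*$-algebras $A,B$ contains a
$C^*$-subalgebra isomorphic to $\BB$, then $\alpha_\Sigma\le\alpha_{\Sigma'}$ on $A\odot B$
if and only if $\Sigma\subset\Sigma'$.
\end{thm}

The passage from a norm on $B(H)\odot B(H)$ to a functor is routine (compare \cite{OP}).

\begin{lem}\label{hull}
Let $\gamma$ be a $C^*$-norm on $B(H)\odot B(H)$. For $t\in A\odot B$ put
$$\|t\|_\alpha=\sup\gamma\big((\varphi\otimes\psi)(t)\big),$$
the supremum being over all c.c.p.\ maps $\varphi:A\to B(H)$ and $\psi:B\to B(H)$. Then
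$\alpha$ is an injective tensor product functor. It is symmetric if $\gamma$ is invariant
under the flip.
\end{lem}

\begin{proof}
The supremum is at most $\sum\|a_i\|\|b_i\|$ if $t=\sum a_i\otimes b_i$. Functoriality and
symmetry are clear, and injectivity follows from Arveson's extension theorem. To check that
we have a $C^*$-norm, we may thus assume that $A$ and $B$ are separable.

By Stinespring's theorem we can then write $\varphi=v^*\theta(\cdot)v$ and
$\psi=w^*\theta'(\cdot)w$, where $\theta,\theta'$ are $*$-homomorphisms into $B(H)$ and
$v,w\in B(H)$ are contractions. Since $\gamma(v\otimes w)\le1$, we get
$$\gamma((\varphi\otimes\psi)(t))\le\gamma((\theta\otimes\theta')(t)).$$
So the supremum may be restricted to $*$-homomorphisms, and it is a $C^*$-seminorm. Taking
$\theta,\theta'$ faithful shows that it is a norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Choose infinite sets $s_x$ of even integers, indexed by $x\in\RR$, such that $s_x\cap s_y$
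is finite for $x\ne y$. Choose a free ultrafilter $\U_x$ containing $s_x$. Then
$$O\notin\U_y\ \text{ for all } y,\qquad s_x\notin\U_y\ \text{ for } x\neq y.$$
For $\Sigma\subset\RR$, let $\gamma_\Sigma$ be the supremum of the minimal norm on
$B(H)\odot B(H)$, of the seminorms $\gamma_{\U_y}$ with $y\in\Sigma$, and of their
compositions with the flip. Let $\alpha_\Sigma$ be the functor that Lemma \ref{hull}
associates to $\gamma_\Sigma$. It clearly increases with $\Sigma$.

Consider the tensors
$$t_x=\sum u_j(s_x)\otimes u_j(O)\in B(H)\odot B(H).$$
If $x\in\Sigma$, then $\|t_x\|_{\alpha_\Sigma}=n$ by Theorem \ref{goal}(i). If
$x\notin\Sigma$, we claim that $\|t_x\|_{\alpha_\Sigma}\le\kappa$. Indeed, let
$\varphi,\psi$ be c.c.p.\ and let $t=(\varphi\otimes\psi)(t_x)$. Then
$\|t\|_{\min}\le\kappa$ by \eqref{sep}. For $y\in\Sigma$, Theorem \ref{goal}(ii) with
$(s,s')=(s_x,O)$ gives $\gamma_{\U_y}(t)\le\kappa$. With $(s,s')=(O,s_x)$ it gives the same
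bound for the flip of $t$. This proves the claim.

The coefficients of $t_x$ lie in $\prod_mM_{N_m}$, which embeds in $\BB$, and hence in $A$
and in $B$. By injectivity, the image of $t_x$ in $A\odot B$ has $\alpha_\Sigma$-norm equal
to $n$ when $x\in\Sigma$, and at most $\kappa$ otherwise. So
$\alpha_\Sigma\le\alpha_{\Sigma'}$ on $A\odot B$ forces $\Sigma\subset\Sigma'$.
\end{proof}

\begin{cor}\label{vn}
Let $M,N$ be von Neumann algebras. If one of them is nuclear as a $C^*$-algebra, then
$M\odot N$ has a unique $C^*$-norm. Otherwise it has at least $2^\cc$ $C^*$-norms, and
exactly $2^\cc$ if the preduals are separable. In particular there are exactly $2^\cc$
$C^*$-norms on $B(\ell_2)\odot B(\ell_2)$.
\end{cor}

\begin{proof}
By a theorem of Wassermann (\cite{Wa}, or \cite[Th.~12.29]{Pbook}), every non-nuclear von
Neumann algebra contains a copy of $\BB$. So Theorem \ref{many} applies. If the preduals are
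separable, then $M\odot N$ has cardinality $\cc$, and there are only $\cc^\cc=2^\cc$ real
functions on it.
\end{proof}

\begin{cor}\label{count}
There are exactly $2^\cc$ tensor product functors on separable $C^*$-algebras, and exactly
$2^\cc$ injective tensor product functors on all $C^*$-algebras.
\end{cor}

\begin{proof}
An injective functor is determined by its restriction to separable algebras. So the
$\alpha_\Sigma$ have distinct restrictions, and only the upper bound in the separable case
remains. Up to isomorphism there are $\cc$ pairs of separable algebras. For each pair there
are at most $\cc$ $C^*$-norms, since such a norm is determined by its values on a fixed
countable set.
\end{proof}

\begin{rem}
The Calkin algebra $Q$ contains a copy of $B(\ell_2)$, so $Q\odot Q$ also has exactly
$2^\cc$ $C^*$-norms. Consequently $Q\omax Q$ has $2^\cc$ closed ideals, although $Q\omin Q$
is simple.
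\end{rem}

\section{Associative tensor products}

In this section $\alpha$ is a tensor product functor on separable $C^*$-algebras.

\begin{dfn}
We call $\alpha$ \emph{associative} if, for all separable $A,B,C$, the algebras
$(A\oa B)\oa C$ and $A\oa(B\oa C)$ induce the same norm on $A\odot B\odot C$. We then
identify these two algebras.
\end{dfn}

\begin{thm}\label{two}
The only associative tensor product functors on separable $C^*$-algebras are $\omin$ and
$\omax$.
\end{thm}

\begin{rem}
The theorem applies to the restriction of any associative functor defined on all
$C^*$-algebras. For instance, $\alpha_\Sigma$ is not associative when
$\emptyset\ne\Sigma\ne\RR$.
\end{rem}

Two elementary observations will be used repeatedly. First, if $\alpha$ is associative and
$D$ is commutative or a matrix algebra, then $D$ is nuclear and hence
\begin{equation}\label{nuc}
A\oa(B\omin D)=(A\oa B)\omin D .
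\end{equation}
Second, for any $C^*$-norm on $A\odot B$, the multiplier algebra of $A$ acts on the
completion by multipliers, through the first factor.

We write ${\rm cone}(X)=C_0(0,1]\omin X$. Recall that a separable $C^*$-algebra $B$ is
\emph{quasidiagonal} if there are c.c.p.\ maps $\psi_m:B\to M_{d_m}$ such that
\begin{equation}\label{qd}
\|\psi_m(bb')-\psi_m(b)\psi_m(b')\|\to0\quad\text{and}\quad\|\psi_m(b)\|\to\|b\|
\qquad(b,b'\in B).
\end{equation}
By Voiculescu's theorem \cite{Vo}, the cone over any separable $C^*$-algebra is
quasidiagonal.

The first lemma provides a witness of $\alpha\ne\min$ that remains continuous after a
\emph{minimal} tensor product with an arbitrary algebra. This needs an argument, because
$\alpha$ is not assumed to be functorial for completely positive maps.

\begin{lem}\label{stable}
Let $\alpha$ be associative and different from $\min$. There are separable $C^*$-algebras
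$B,C$ with $B$ quasidiagonal, a state $\omega$ on $B\omax C$, and $t\in B\odot C$, such that:

\n{\rm(i)} $|\omega(t)|>\|t\|_{\min}$;

\n{\rm(ii)} for every separable $C^*$-algebra $Z$ and every state $\zeta$ on $Z$, the
functional $\zeta\otimes\omega$ on $Z\odot B\odot C$ is contractive for the norm of
$(Z\omin B)\oa C$.
\end{lem}

\begin{proof}
We may ignore the requirement that $B$ be quasidiagonal. Indeed, (i) and (ii) persist if we
replace $B$ by ${\rm cone}(B)$, compose $\omega$ with evaluation at $1$, and replace $t$ by
$\iota\otimes t$, where $\iota$ is the identity function on $(0,1]$.

Choose a pair $B_0,C_0$ on which $\alpha\ne\min$. For $w\in B(\ell_2)\odot B_0$ put
$$\nu(w)=\inf\big\{\|w\|_{A\oa B_0}\ \big|\ A\subset B(\ell_2)
\text{ a separable $C^*$-subalgebra},\ w\in A\odot B_0\big\}.$$
These subalgebras form a directed family, along which the norms decrease. So $\nu$ is a
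$C^*$-norm. There are two cases.

\smallskip
\n\emph{Case 1: $\nu=\min$.} Take $B=B_0$ and $C=C_0$, and choose a state $\omega$ on
$B\oa C$ and a tensor $t$ satisfying (i). Let $Z\subset B(\ell_2)$ be separable. Apply the
equality $\nu=\min$ to a countable subset of $Z\odot B$ that is dense for the projective
norm. We find a separable algebra $Z'\supset Z$ such that $Z'\oa B$ induces the minimal norm
on $Z\odot B$. Thus there is a $*$-homomorphism $j:Z\omin B\to Z'\oa B$ extending the
inclusion.

Extend $\zeta$ to a state $\zeta'$ on $Z'$. The product state $\zeta'\otimes\omega$ is
continuous on
$$Z'\oa(B\oa C)=(Z'\oa B)\oa C .$$
Composing it with $j\otimes\id$ gives (ii).

\smallskip
\n\emph{Case 2: $\nu\ne\min$.} Take $C=B_0$. Choose a state $\omega$ on the
$\nu$-completion of $B(\ell_2)\odot C$ and a tensor $t$ satisfying (i). Let
$B\subset B(\ell_2)$ be a separable unital subalgebra with $t\in B\odot C$. We check (ii)
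for the restriction of $\omega$ to $B\odot C$.

Represent $Z$ faithfully on a separable Hilbert space $K$, so that $\zeta$ is the state
given by a unit vector $\eta$. Let $W:K\otimes\ell_2\to\ell_2$ be unitary. Let
$j={\rm Ad}\,W:Z\omin B\to B(\ell_2)$, and let $v\in B(\ell_2)$ be the isometry
$\xi\mapsto W(\eta\otimes\xi)$. Then $v^*j(z\otimes b)v=\zeta(z)b$. So for
$w\in Z\odot B\odot C$ we have
$$|(\zeta\otimes\omega)(w)|
=\big|\omega\big((v^*\otimes1)\,(j\otimes\id)(w)\,(v\otimes1)\big)\big|
\le\nu\big((j\otimes\id)(w)\big)\le\|w\|_{(Z\omin B)\oa C}.\qedhere$$
\end{proof}

The next lemma is the main step. We approximate $B$ by matrix blocks. The tensor $t$ then
has norm at most $\|t\|_{\min}$ on each block, and a larger norm at infinity. Such jumps of
tensor norms along a field of algebras were studied by Kirchberg and Wassermann \cite{KW}.
We cut the spectrum inside the gap. This gives an element that annihilates every block, and
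multiplying by it turns an asymptotic homomorphism into a true one.

\begin{lem}\label{quot}
Let $\alpha$ be associative and different from $\min$. Let $A,Y$ be separable and unital,
and let $q:Y\to X$ be a surjective $*$-homomorphism. If $\phi$ is a state on $A\omax X$ such
that $\phi\circ(\id\otimes q)$ is $\alpha$-continuous on $A\odot Y$, then $\phi$ is
$\alpha$-continuous on $A\odot X$. The same holds for quotients in the first variable.
\end{lem}

\begin{proof}
The last sentence follows from the rest, applied to the flipped functor, which is also
associative and different from $\min$.

Take $B,C,\omega,t$ from Lemma \ref{stable}, and maps $\psi_m$ as in \eqref{qd}. Let $\pi$
be the GNS representation of $\phi$. Put $Z=\pi(A\omax X)$, and let $\zeta$ be the state on
$Z$ with $\phi=\zeta\circ\pi$. By hypothesis, $\pi\circ(\id\otimes q)$ extends to a
$*$-homomorphism $A\oa Y\to Z$.

\smallskip
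\n\emph{Step 1: a block diagonal algebra.} Let $(e_m)$ be an approximate unit of $\ker q$,
with $0\le e_m\le1$, that is quasicentral in $Y$. The formula
$f\otimes y\mapsto(f(1-e_m)y)_m$ defines a $*$-homomorphism from ${\rm cone}(Y)$ to
$\ell_\infty(Y)/c_0(Y)$, which vanishes on ${\rm cone}(\ker q)$. So it induces a
$*$-homomorphism
$$\theta:{\rm cone}(X)\to\ell_\infty(Y)/c_0(Y).$$
(This use of a quasicentral approximate unit is that of Connes and Higson \cite{CH}.) For
each $x\in{\rm cone}(X)$ choose a representative $(x_m)$ of $\theta(x)$. Then
\begin{equation}\label{ev}
q(x_m)\to x(1),
\end{equation}
as one checks on elementary tensors.

Let $\cl P=\prod_mM_{d_m}(Y)$, and let $\cl K\subset\cl P$ be the ideal of null sequences.
For $x\in{\rm cone}(X)$ and $b\in B$, put
$$\hat x=(x_m\otimes1)_m,\qquad\hat b=(1\otimes\psi_m(b))_m .$$
These two elements of $\cl P$ commute, and the maps $x\mapsto\hat x$ and $b\mapsto\hat b$
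are $*$-homomorphisms modulo $\cl K$. Let $D$ be the closed linear span of $\cl K$, of the
elements $\hat b$, and of the products $\hat x\hat b$. It is a separable $C^*$-algebra, and
each $\hat x$ multiplies $D$ into itself.

\smallskip
\n\emph{Step 2: a functional on $A\oa(D\oa C)$.} We first note that
$z\otimes b\mapsto(z\otimes\psi_m(b))_m$ defines an isometric $*$-homomorphism
\begin{equation}\label{emb}
Z\omin B\ \subset\ \prod\nolimits_mM_{d_m}(Z)\Big/\bigoplus\nolimits_mM_{d_m}(Z).
\end{equation}
It is contractive because the $\psi_m$ are c.c.p., and multiplicative by \eqref{qd}. When
$Z$ is a matrix algebra it is injective by \eqref{qd}, hence isometric. The general case
follows by applying c.c.p.\ maps from $Z$ to matrix algebras.

Using the $m$-th coordinate of $D$ and then \eqref{nuc}, we get $*$-homomorphisms
$$A\oa D\to A\oa M_{d_m}(Y)=M_{d_m}(A\oa Y)\to M_{d_m}(Z).$$
Together they give a $*$-homomorphism $\Psi$ from $A\oa D$ to the right side of \eqref{emb}.
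It vanishes on $A\odot\cl K$, and by \eqref{ev}
$$\Psi(a\otimes\hat b)=\pi(a\otimes1)\otimes b,\qquad
\Psi(a\otimes\hat x\hat b)=\pi(a\otimes x(1))\otimes b .$$
So $\Psi$ takes its values in $Z\omin B$. By functoriality and Lemma \ref{stable}(ii),
$\Omega=(\zeta\otimes\omega)\circ(\Psi\otimes\id)$ is a contractive functional on
$$(A\oa D)\oa C=A\oa(D\oa C).$$
It vanishes on $A\odot\cl K\odot C$, and
\begin{equation}\label{Om}
\Omega(a\otimes\hat x\hat b\otimes c)=\phi(a\otimes x(1))\,\omega(b\otimes c).
\end{equation}

\smallskip
\n\emph{Step 3: using the gap.} Write $t=\sum b_i\otimes c_i$, and put
$$\hat t=\sum\hat b_i\otimes c_i,\qquad h=\hat t^{\,*}\hat t\in D\oa C,\qquad
R=\|t\|_{\min}^2 .$$
Let $p_m\in D$ be the central projection of the $m$-th block. The element $p_m\hat t$ is the
image of $(\psi_m\otimes\id)(t)$ under a $*$-homomorphism $M_{d_m}(C)\to D\oa C$. Hence
$\|p_mh\|\le R$.

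Let $f\in C_0(R,\infty)$, extended by zero to $[0,\infty)$. Then $p_mf(h)=f(p_mh)=0$ for all
$m$, so that $\cl K\cdot f(h)=0$. Moreover, each multiplier $\hat x$ commutes with $h$, and
$x\mapsto\hat x$ is a $*$-homomorphism modulo $\cl K$. It follows that
$$\Theta(x\otimes f)=\hat x\,f(h)$$
defines a $*$-homomorphism
$$\Theta:{\rm cone}(X)\omin C_0(R,\infty)\to D\oa C .$$

If $P$ is a polynomial with $P(0)=0$, then \eqref{Om} and a computation modulo
$\cl K\odot C$ give
$$\Omega(a\otimes\hat xP(h))=\phi(a\otimes x(1))\,\omega(P(t^*t)).$$
By uniform approximation the same formula holds with $f$ in place of $P$, where $f(t^*t)$ is
computed in $B\omax C$. Now $\omega(t^*t)\ge|\omega(t)|^2>R$. So we can fix
$f\in C_0(R,\infty)$ with $\|f\|_\infty=1$ and $\mu=\omega(f(t^*t))>0$.

The domain of $\Theta$ is $X\omin C_0(T)$, where $T=(0,1]\times(R,\infty)$. By functoriality
and \eqref{nuc}, $\Omega\circ(\id\otimes\Theta)$ is a contractive functional on
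$(A\oa X)\omin C_0(T)$. For $w\in A\odot X$, its value at $w\otimes\iota\otimes f$ is
$\mu\,\phi(w)$. Therefore $|\phi(w)|\le\mu^{-1}\|w\|_\alpha$.
\end{proof}

Applying the lemma to vector states, we see that it also holds for unital representations
in place of states.

\begin{proof}[Proof of Theorem \ref{two}]
It is classical that $\min$ and $\max$ are associative. Let $\alpha\ne\min$ be associative.
Let $G$ be the free group on countably many generators, let $\lambda$ and $\rho$ be its left
and right regular representations, and put $\cl C=C^*(G)$.

We first prove that $\alpha=\max$ on $\cl C\odot\cl C$. Let $\pi,\sigma$ be any two
commuting unitary representations of $G$ on a Hilbert space $K$, and let $Z$ be the
separable $C^*$-algebra that they generate. On $K\otimes\ell_2(G)$ consider the three
commuting representations
$$a(g)=\pi(g)\otimes1,\qquad b(g)=\sigma(g)\otimes\lambda(g),\qquad c(g)=1\otimes\rho(g).$$

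The unitary $\xi\otimes\delta_g\mapsto\sigma(g)\xi\otimes\delta_g$ commutes with $a$ and
carries $1\otimes\lambda$ to $b$. This is Fell's absorption principle. It shows that the
product of $a$ and $b$ is min-continuous, so it defines a $*$-homomorphism
\begin{equation}\label{fell}
\cl C\oa\cl C\to Z\omin C^*_\lambda(G).
\end{equation}

The product of $\lambda$ and $\rho$ is min-continuous on $\cl C\odot\cl C$, as observed in
\cite{Wa}. Indeed, $G$ is residually finite. So the state given by the cyclic vector
$\delta_1$ is a pointwise limit of the corresponding states for finite quotients of $G$.
Hence
$$(z\otimes g)\otimes g'\mapsto z\otimes\lambda(g)\rho(g')$$
is a min-continuous, and so $\alpha$-continuous, representation of
$(Z\omin\cl C)\odot\cl C$. By Lemma \ref{quot} it remains $\alpha$-continuous on
$(Z\omin C^*_\lambda(G))\odot\cl C$.

Composing with \eqref{fell}, we find that the product of $a$, $b$ and $c$ is a
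representation of
$$(\cl C\oa\cl C)\oa\cl C=\cl C\oa(\cl C\oa\cl C).$$
Now compose, in the second variable, with the $*$-homomorphism $\cl C\to\cl C\oa\cl C$ given
by $g\mapsto g\otimes g$. We conclude that
$$g\otimes g'\mapsto\pi(g)\sigma(g')\otimes\lambda(g')\rho(g')$$
is $\alpha$-continuous on $\cl C\odot\cl C$. Its restriction to the invariant subspace
$K\otimes\delta_1$ is the product of $\pi$ and $\sigma$. Since $\pi,\sigma$ were arbitrary,
$\alpha=\max$ on $\cl C\odot\cl C$.

Every separable unital $C^*$-algebra is a quotient of $\cl C$. So Lemma \ref{quot}, used
once in each variable, gives $\alpha=\max$ for all unital pairs. For a general pair, $A$ and
$B$ are ideals in their unitizations $\tilde A$ and $\tilde B$, and therefore
$$\|w\|_{A\oa B}\ge\|w\|_{\tilde A\oa\tilde B}=\|w\|_{\tilde A\omax\tilde B}
=\|w\|_{A\omax B}\qquad(w\in A\odot B).\qedhere$$
\end{proof}

\n{\bf Problems:}\\
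1) Let $\alpha$ be an associative functor on all $C^*$-algebras that equals $\max$ on the
separable ones. Must it equal $\max$ everywhere? Separability enters our proof through the
sequences $(e_m)$ and $(\psi_m)$.\\
2) How many of the completions of $B(\ell_2)\odot B(\ell_2)$ are pairwise non-isomorphic as
abstract $C^*$-algebras?\\
3) Call a functor projective if it satisfies the conclusion of Lemma \ref{quot}. On
separable unital algebras such a functor is determined by its norm on $\cl C\odot\cl C$, so
there are at most $\cc$ of them. Are there exactly $\cc$?

\section{Appendix}

We prove Lemma \ref{dil}. The argument is Stinespring's construction, together with the
usual lifting of the commutant.

Let $\cl L$ be the Hilbert space obtained from $B\odot\cl H$ by separation and completion
for the form
$$\langle w\otimes\xi,\,w'\otimes\xi'\rangle=\langle\sigma(E(w'^*w))\xi,\xi'\rangle .$$
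The algebra $B$ acts on $\cl L$ by left multiplication. Given $w_1,\dots,w_r\in B$, define a
completely positive map $\chi_0:B\to M_r(M)$ by
$$\chi_0(y)=[E(w_k^*yw_l)]_{k,l},$$
and put $h=\chi_0(1)$. For $\xi=(\xi_l)\in\cl H^r$, the vector
$z(\xi)=\sum w_l\otimes\xi_l$ satisfies
$$\|z(\xi)\|^2=\langle\sigma_r(h)\xi,\xi\rangle .$$
Since $1\otimes\Pi(x)$ commutes with $\sigma_r(h)$, the formula
$w\otimes\xi\mapsto w\otimes\Pi(x)\xi$ defines a representation of $A$ on $\cl L$, which
commutes with that of $B$. Let $\gamma$ be the seminorm of the product representation.
Compressing to $1\otimes\cl H$ gives the first inequality of the lemma.

For the second inequality, let $S$ be the supremum in the statement, and let $\vp>0$. The
map
$$\chi=(h+\vp)^{-1/2}\chi_0(\cdot)(h+\vp)^{-1/2}$$
is c.c.p. Put $V=\sigma_r((h+\vp)^{1/2})$. For $\xi,\xi'\in\cl H^r$ we have
\begin{align*}
\Big|\Big\langle\Big(\sum x_j\otimes y_j\Big)z(\xi),z(\xi')\Big\rangle\Big|
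&=\Big|\Big\langle\sum(1\otimes\Pi(x_j))\,\sigma_r(\chi(y_j))\,V\xi,\,V\xi'\Big\rangle\Big|\\
&\le S\,\big(\|z(\xi)\|^2+\vp\|\xi\|^2\big)^{1/2}
\big(\|z(\xi')\|^2+\vp\|\xi'\|^2\big)^{1/2}.
\end{align*}
Any two vectors of $B\odot\cl H$ can be written as $z(\xi)$ and $z(\xi')$ with the same
$w_1,\dots,w_r$. Letting $\vp\to0$, we obtain $\gamma(\sum x_j\otimes y_j)\le S$. \qed

\end{document}
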